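\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coalescent structure of heavy-tailed GW trees: a short proof]
{A short proof of universality for the coalescent structure of heavy-tailed Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run a critical continuous-time Galton-Watson tree up to a large time $T$ and, given that at least
$k$ particles are then alive, draw $k$ of them uniformly at random. Harris, Johnston and Pardo
showed that, under a regular variation hypothesis of index $\alpha\in(1,2]$ on the offspring law,
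the genealogy of the sample has a scaling limit depending only on $k$ and $\alpha$, and that for
$\alpha<2$ its mergers come from giant birth events. We give a short, self-contained proof of these
results. We take as the sample the $k$ particles whose families survive longest after time $T$.
Jointly with the time at which the first of these families dies out, the genealogy then has a density
in product form, and the limit can be taken one factor at a time. No spines, changes of measure or
limit laws for the population size are needed. The proof also shows that the genealogy converges in
total variation, and it identifies the mixing variable in the limit law as a ratio of two times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galton-Watson trees and the ancestry of a sample}

Fix $r>0$ and a probability distribution $(p_n)_{n\ge0}$. A continuous-time Galton-Watson tree grows
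from one particle at time $0$. Particles die independently at rate $r$, and a dying particle leaves
$n$ children with probability $p_n$. Let $\mathcal Z_t$ be the set of particles alive at time $t$,
and let $Z_t:=\#\mathcal Z_t$.

Fix $k\ge1$. On the event $\{Z_T\ge k\}$, let $(U_1,\ldots,U_k)$ be a uniform sample without
replacement from $\mathcal Z_T$. For $t\in[0,T]$, let $\pi^{(k,T)}_t$ be the partition of
$\{1,\ldots,k\}$ in which $i$ and $j$ share a block when $U_i$ and $U_j$ have the same ancestor in
$\mathcal Z_t$. This process jumps at finitely many \emph{split times} $\tau_1<\cdots<\tau_m$. Its
\emph{topology} $\mathcal T$ is the list of the values it takes.

The topology is a \emph{splitting sequence}. By this we mean a list $\ob=(\beta_0,\ldots,\beta_m)$
of partitions, running from a single block to the singletons, in which $\beta_i$ arises from
$\beta_{i-1}$ by cutting one block into $g_i\ge2$ pieces. The \emph{split sizes} $g_i$ satisfy
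\begin{equation}\label{eq:sumg}
\sum_{i=1}^m(g_i-1)=k-1 .
\end{equation}

Harris, Johnston and Roberts \cite{HJR20} found the large $T$ limit of this genealogy for critical
trees with finite variance. Harris, Johnston and Pardo \cite{HJP24} did so for critical trees with
heavy tails. Our purpose is to give a much shorter proof of the three main theorems of \cite{HJP24}.

\subsection{Main results}

Let $f(s):=\sum_np_ns^n$. As in \cite{HJP24}, we suppose throughout that $p_0>0$, that $f'(1)=1$, and that
\begin{equation}\label{eq:H1}\tag{\textbf{H1}}
f(s)=s+(1-s)^\alpha\,\ell\Big(\frac1{1-s}\Big)
\end{equation}
for some $\alpha\in(1,2]$ and some function $\ell$ that varies slowly at infinity.

\begin{theorem}\label{thm:A}
There is a partition-valued process $\nu^{(k,\alpha)}$, whose law depends only on $k$ and $\alpha$,
such that conditionally on $\{Z_T\ge k\}$,
\[
\big(\pi^{(k,T)}_{sT}\big)_{s\in[0,1]}\Longrightarrow\big(\nu^{(k,\alpha)}_s\big)_{s\in[0,1]}
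\qquad\text{as }T\to\infty .
\]
The laws converge in total variation, and in particular weakly in the Skorokhod space.
\end{theorem}

To describe the limit, put
\[
\gamma:=\frac1{\alpha-1}\qquad\text{and}\qquad c_g:=\alpha\prod_{j=2}^{g-1}(j-\alpha)\quad(g\ge2).
\]
Thus $c_g=\alpha\Gamma(g-\alpha)/\Gamma(2-\alpha)$ when $\alpha<2$. When $\alpha=2$ we have $c_2=2$,
and $c_g=0$ for $g\ge3$. For $w\in(0,1)$, a splitting sequence $\ob$, and
$\mathbf t=(t_1,\ldots,t_m)$ with $0<t_1<\cdots<t_m<1$, define
\begin{equation}\label{eq:D}
D(w,\ob,\mathbf t):=\frac{\gamma}{(k-1)!}\,(1-w)^{k-1}\,w^{m+\gamma-1}
\prod_{i=1}^m\frac{c_{g_i}}{(1-wt_i)^{g_i}} .
\end{equation}

\begin{theorem}\label{thm:B}
For every $\alpha\in(1,2]$, the topology and split times of $\nu^{(k,\alpha)}$ have the joint law
\begin{equation}\label{eq:B}
\P\big(\mathcal T=\ob,\ \tau_1\in\ud t_1,\ldots,\tau_m\in\ud t_m\big)
=\Big(\int_0^1D(w,\ob,\mathbf t)\,\ud w\Big)\,\ud t_1\cdots\ud t_m .
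\end{equation}
In particular, when $\alpha=2$ all splits are almost surely binary, and each binary topology has density
\[
\frac{2^{k-1}}{(k-1)!}\int_0^1(1-w)^{k-1}w^{k-1}\prod_{i=1}^{k-1}(1-wt_i)^{-2}\,\ud w .
\]
\end{theorem}

The integral in \eqref{eq:B} is, up to a constant, the Euler integral of the Lauricella function
$F_D^{(m)}(m+\gamma;g_1,\ldots,g_m;k+m+\gamma;\mathbf t)$. This is the Lauricella representation
noted in \cite{HJP24}.

\subsection{Giant birth events}

Let $L_i$ be the number of children born at the split time $\tau_i$, and let
\[
q(t):=\P(Z_t>0)
\]
be the survival probability, written $\overline F(t)$ in \cite{HJP24}. For $\alpha<2$, the births at
the split times have order $1/q(T)$, which is the mean size of a population that survives to time $T$.

\begin{theorem}\label{thm:C}
Let $\alpha\in(1,2)$. Conditionally on $\{Z_T\ge k\}$, as $T\to\infty$,
\[
\Big(\big(\pi^{(k,T)}_{sT}\big)_{s\in[0,1]},\,q(T)L_1,\ldots,q(T)L_m\Big)
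\Longrightarrow\big(\nu^{(k,\alpha)},X_1,\ldots,X_m\big).
\]
The topology, the split times and $(X_1,\ldots,X_m)$ have the joint density
\[
(\ob,\mathbf t,x_1,\ldots,x_m)\longmapsto
\int_0^1D(w,\ob,\mathbf t)\prod_{i=1}^m\Delta^w_{g_i,t_i}(x_i)\,\ud w ,
\]
where $\Delta^w_{g,t}$ is the gamma density with shape $g-\alpha$ and scale $(1/w-t)^{\gamma}$.
\end{theorem}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are Theorems 1, 2 and 3 of \cite{HJP24}, with
convergence in total variation added to the first.

\subsection{Outline of proofs}

Let the tree continue after time $T$, and select the $k$ particles of $\mathcal Z_T$ whose families
last longest. By symmetry this is a uniform sample. Let $T+A$ be the time at which the first of the
selected families dies out. An induction on $k$ shows that the joint density of $A$, the genealogy
and the $L_i$ is a product, with one factor for each split.

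The factors are built from $f$, from $q$, and from the hazard rate $\lambda=-q'/q$ of the extinction
time. Convexity gives the behaviour of the derivatives of $f$ near $1$, and one differentiation then
gives $t\lambda(t)\to\gamma$. So the density converges, after rescaling, to \eqref{eq:D}. A binomial
estimate shows that no mass is lost. The variable $w$, which enters \cite{HJP24} as an unobserved
mixing parameter, turns out to be the value of $T/(T+A)$.

About branching processes we assume only the branching property, the backward equation, and the fact
that a critical tree neither explodes nor survives forever.

\subsection{Further discussion of related work}

The proof in \cite{HJP24} constructs a size-biased and exponentially discounted measure with $k$
spines, decomposes the population along the spines, and inverts the change of measure. Its asymptotic
part rests on the limit law of the population size, on the derivatives of the Laplace transform of that
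law, and on de Bruijn conjugates of slowly varying functions. None of these is used here.

The work closest to ours is that of Johnston \cite{J19}. Extending a formula of Lambert \cite{L03} for
$k=2$, he used spines to express the law of the topology and split times at a fixed time $T$ as an
integral over an auxiliary variable $s\in(0,1)$. His formula is what one obtains from
Corollary \ref{cor:exact} below by integrating over $a$ and setting $s=1-q(a)$. Our
Lemma \ref{lem:product}, which also records the offspring numbers, is an unnormalised counterpart of
the spine formula in \cite[Section 3]{HJP24}. We therefore claim no novelty for the product form
itself, which we prove directly. Lambert \cite{L18} and Johnston and Lambert \cite{JL} explained such
integrals by writing a uniform sample as a mixture of Bernoulli or Poisson samples.

In \cite{J19} the critical limit is taken under a finite variance assumption, by way of the
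Kolmogorov--Yaglom theorem. The saving in the present proof comes from realising the auxiliary variable
as an extinction time in the same tree. The asymptotics then concern only $f$ and $q$, and both the
normalising constant and the passage to the limit under the integral are settled by a single tightness
estimate.

Ranking individuals by the persistence of their families is the idea behind the lookdown construction
of Donnelly and Kurtz \cite{DK99}; see Kurtz and Rodrigues \cite{KR11} for a version adapted to
branching processes. We borrow this idea, but need none of the construction. Expressing the generating
function of $Z_t$ through $q$, as in \eqref{eq:semigroup}, is classical and is used for instance in
\cite{LS08}.

A further route to Theorem \ref{thm:B}, suggested in \cite{HJP24}, starts from the functional limit
theorem for reduced trees of Fleischmann and Siegmund-Schultze \cite{FSS77} and Yakymiv \cite{Y81}.
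That route still has to pass from the reduced tree to a uniform sample of its leaves. It does not
directly give Theorem \ref{thm:C}, because the reduced tree forgets the offspring numbers.

\subsection{Overview}

Section \ref{sec:sample} constructs the sample, and Section \ref{sec:exact} computes its law at a fixed
time. Section \ref{sec:rv} extracts what we need from \eqref{eq:H1}. Section \ref{sec:limit} takes the
limit and proves the three theorems.

\section{Extinction times and uniform samples}\label{sec:sample}

\subsection{Notation}

Set
\[
\psi(x):=r\big(f(1-x)-(1-x)\big),\qquad x\in(0,1].
\]
Since $f'(1)=1$ and $p_0>0$, the function $\psi$ is positive, the tree does not explode, and $q(t)$
decreases from $1$ to $0$ while staying positive. The backward equation reads $q'=-\psi(q)$. For these
facts see \cite[Chapter III]{AN72}. The extinction time of the tree thus has density and hazard rate
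\[
h:=-q'=\psi(q)>0\qquad\text{and}\qquad\lambda:=h/q .
\]
The tree is extinct at time $t+y$ exactly when each particle of $\mathcal Z_t$ has no descendants left
by then. Hence
\begin{equation}\label{eq:semigroup}
\E\big[(1-q(y))^{Z_t}\big]=1-q(t+y),\qquad t\ge0,\ y>0 .
\end{equation}
The left-hand side is a power series evaluated at a point of $(0,1)$, so we may differentiate in $y$
to get
\begin{equation}\label{eq:edge}
\E\big[Z_t(1-q(y))^{Z_t-1}\big]=\frac{h(t+y)}{h(y)} .
\end{equation}

\subsection{Sampling by survival}

For $u\in\mathcal Z_T$, let $T+H_u$ be the time at which the family consisting of $u$ and its
descendants dies out. Given the history $\mathcal F_T$ of the tree up to time $T$, the $H_u$ are
independent with density $h$.

On $\{Z_T\ge k\}$, let $U=(U_1,\ldots,U_k)$ list the $k$ particles with the largest values of $H_u$, in
uniformly random order, and put $A:=\min_iH_{U_i}$. On $\{Z_T<k\}$ put $A:=0$.

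\begin{lemma}\label{lem:sample}
For each $k$-tuple $\mathbf u$ of distinct particles of $\mathcal Z_T$ and for $a>0$,
\begin{equation}\label{eq:sample}
\P\big(U=\mathbf u,\ A\in\ud a\mid\mathcal F_T\big)
=\frac{h(a)\,q(a)^{k-1}}{(k-1)!}\,(1-q(a))^{Z_T-k}\,\ud a .
\end{equation}
In particular, given $\mathcal F_T$, the tuple $U$ is a uniform sample without replacement from
$\mathcal Z_T$.
\end{lemma}

\begin{proof}
One of the $k$ entries of $\mathbf u$ must have $H_u\in\ud a$, the other $k-1$ entries must have
$H_u>a$, and the remaining $Z_T-k$ particles must have $H_u<a$. This has probability
$k\,h(a)q(a)^{k-1}(1-q(a))^{Z_T-k}\,\ud a$. The correct order then occurs with probability $1/k!$. The
last assertion holds because the right-hand side of \eqref{eq:sample} does not depend on $\mathbf u$.
\end{proof}

The process $\pi^{(k,T)}$ and the numbers $L_i$ are determined by $\mathcal F_T$ and the sample. We
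may therefore use this particular sample from now on.

\section{Behaviour of the sample at a fixed time}\label{sec:exact}

Let $B$ be a finite non-empty set of labels. A \emph{marked genealogy} on $B$ is a triple
$G=(\ob,\mathbf t,\mathbf n)$ consisting of a splitting sequence of $B$, split times
$t_1<\cdots<t_m$, and offspring numbers $n_i\ge g_i$. We write $\ud G$ for the product of counting
measure in $(\ob,\mathbf n)$ and Lebesgue measure in $\mathbf t$.

If $\#B=1$ there is a single marked genealogy, with $m=0$. If $\#B\ge2$, then $G$ is specified by its
first split, say at time $t$ with $n$ children and blocks $B_1,\ldots,B_g$, together with the later
marked genealogies $G_1,\ldots,G_g$ on these blocks. Apart from a null set of ties, this description
only reorders coordinates. So for given $n$ and given blocks we have
$\ud G=\ud t\,\ud G_1\cdots\ud G_g$.

Each injective map $\mathbf u:B\to\mathcal Z_T$ has a marked genealogy $G(\mathbf u)$. Fix $a>0$ and put
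$S:=T+a$. For $0\le\sigma<T$, let $\E_\sigma$ refer to a tree started from one particle at time
$\sigma$, and define the measure
\[
M^B_\sigma(\ud G):=\E_\sigma\Big[h(a)^{\#B}\,(1-q(a))^{Z_T-\#B}\,
\#\{\mathbf u:G(\mathbf u)\in\ud G\}\Big].
\]
Finally, for $n\ge g\ge2$ set
\[
V_{g,n}(y):=r\,p_n\,\frac{n!}{(n-g)!}\,(1-q(y))^{n-g}\,h(y)^{g-1}.
\]

\begin{lemma}\label{lem:product}
The measure $M^B_\sigma$ is carried by the marked genealogies with split times in $(\sigma,T)$, and on
this set
\[
M^B_\sigma(\ud G)=h(S-\sigma)\prod_{i=1}^mV_{g_i,n_i}(S-t_i)\,\ud G .
\]
\end{lemma}

\begin{proof}
We use induction on $\#B$. For $\#B=1$ the claim is \eqref{eq:edge} with $t=T-\sigma$ and $y=a$.

Let $\#B\ge2$. The first split of $G(\mathbf u)$ is the death of the most recent common ancestor of the
entries of $\mathbf u$, and we count the maps $\mathbf u$ according to this ancestor. Each of the
$Z_{t-}$ particles alive just before time $t$ dies and leaves $n$ children at rate $rp_n$. There are
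then $n!/(n-g)!$ ways to assign distinct children to the blocks $B_1,\ldots,B_g$.

After this death, the $Z_{t-}-1+n$ living particles start independent trees, and the weight
$h(a)^{\#B}(1-q(a))^{Z_T-\#B}$ factorises over these trees. The tree assigned to $B_j$ contributes
$M^{B_j}_t(\ud G_j)$. By \eqref{eq:semigroup}, each of the other $(Z_{t-}-1)+(n-g)$ trees contributes
\[
\E_t\big[(1-q(a))^{Z_T}\big]=1-q(S-t).
\]
We apply the branching property at each death time and sum over the deaths by integrating against their
rate. All terms are non-negative, and $Z_{t-}=Z_t$ almost surely for fixed $t$. We obtain, for
$t\in(\sigma,T)$,
\begin{align*}
M^B_\sigma(\ud G)={}&\E_\sigma\big[Z_t(1-q(S-t))^{Z_t-1}\big]\\
&\times r\,p_n\,\frac{n!}{(n-g)!}\,(1-q(S-t))^{n-g}\,\ud t\;\prod_{j=1}^gM^{B_j}_t(\ud G_j).
\end{align*}
By \eqref{eq:edge}, the expectation equals $h(S-\sigma)/h(S-t)$. By the inductive hypothesis, the last
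product is $h(S-t)^g\,\ud G_1\cdots\ud G_g$ times the factors $V$ of all the later splits. The powers of
$h(S-t)$ combine to $h(S-t)^{g-1}$, which completes the factor $V_{g,n}(S-t)$ of the first split.
\end{proof}

Summing over the offspring number gives
\begin{equation}\label{eq:v}
\sum_{n\ge g}V_{g,n}(y)\,z^{n-g}=r\,f^{(g)}\big(z(1-q(y))\big)\,h(y)^{g-1},\qquad z\in(0,1].
\end{equation}
Write $v_g(y)$ for the value of \eqref{eq:v} at $z=1$.

\begin{corollary}\label{cor:exact}
For $a>0$ and $0<t_1<\cdots<t_m<T$,
\begin{equation}\label{eq:exact}
\begin{split}
\P\big(A\in\ud a,\ \mathcal T=\ob,\ &\tau_1\in\ud t_1,\ldots,\tau_m\in\ud t_m\big)\\
&=\frac{h(T+a)\,\ud a}{(k-1)!\,\lambda(a)^{k-1}}\prod_{i=1}^mv_{g_i}(T+a-t_i)\,\ud t_i .
\end{split}
\end{equation}
Given these values, $L_1,\ldots,L_m$ are independent, and with $x_i:=q(T+a-t_i)$ their conditional
generating functions are
\begin{equation}\label{eq:L}
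\E\big[z^{L_i}\mid A,\mathcal T,\tau_1,\ldots,\tau_m\big]
=z^{g_i}\,\frac{f^{(g_i)}(z(1-x_i))}{f^{(g_i)}(1-x_i)} .
\end{equation}
\end{corollary}

\begin{proof}
Sum \eqref{eq:sample} over the tuples with $G(\mathbf u)\in\ud G$ and take expectations. With
$B=\{1,\ldots,k\}$, this gives
\[
\P\big(A\in\ud a,\ G(U)\in\ud G\big)=\frac{h(a)q(a)^{k-1}}{(k-1)!\,h(a)^k}\,M^B_0(\ud G)\,\ud a
=\frac{M^B_0(\ud G)\,\ud a}{(k-1)!\,\lambda(a)^{k-1}} .
\]
Both claims now follow from Lemma \ref{lem:product} and \eqref{eq:v}.
\end{proof}

\section{Critical trees in the regularly varying regime}\label{sec:rv}

Hypothesis \eqref{eq:H1} says that $\psi(xy)/\psi(x)\to y^\alpha$ as $x\downarrow0$, for each $y>0$. We
first check that this limit may be differentiated. The argument is the usual one for the monotone
density theorem \cite[Theorem 1.7.2]{BGT87}.

\begin{lemma}\label{lem:psi}
As $x\downarrow0$ we have $x\psi'(x)/\psi(x)\to\alpha$. Moreover, for each $g\ge2$,
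\begin{equation}\label{eq:fg}
\frac{r\,x^gf^{(g)}(1-xy)}{\psi(x)}\longrightarrow(\alpha-1)\,c_g\,y^{\alpha-g}
\end{equation}
locally uniformly in $y>0$.
\end{lemma}

\begin{proof}
Let $\phi_x(y):=\psi(xy)/\psi(x)$ for $0<y<1/x$, and let $\phi(y):=y^\alpha$. For $j\ge2$ the derivative
$\psi^{(j)}(x)=(-1)^jrf^{(j)}(1-x)$ does not change sign. So $\phi_x^{(g)}$ is convex or concave for
every $g\ge0$.

Suppose that $\phi_x^{(g)}\to\phi^{(g)}$ pointwise, as is the case for $g=0$. The number
$\phi_x^{(g+1)}(y)$ lies between the difference quotients of $\phi_x^{(g)}$ over $[y-\delta,y]$ and
$[y,y+\delta]$. Letting $x\downarrow0$ and then $\delta\downarrow0$ gives
$\phi_x^{(g+1)}(y)\to\phi^{(g+1)}(y)$. This convergence is locally uniform, since the functions are
monotone and the limit is continuous. By induction all derivatives converge.

The first claim is $\phi_x'(1)\to\phi'(1)$. For $g\ge2$, the two sides of \eqref{eq:fg} are
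$(-1)^g\phi_x^{(g)}(y)$ and $(-1)^g\phi^{(g)}(y)$.
\end{proof}

\begin{lemma}\label{lem:hazard}
As $t\to\infty$, for each $g\ge2$ and locally uniformly in $y>0$,
\[
t\lambda(t)\to\gamma,\qquad\frac{q(ty)}{q(t)}\to y^{-\gamma},\qquad
t^gv_g(t)\to c_g\,\gamma^{g-1}.
\]
\end{lemma}

\begin{proof}
Since $1/\lambda=q/\psi(q)$ and $q'=-\psi(q)$, Lemma \ref{lem:psi} gives
\[
\Big(\frac1\lambda\Big)'=\frac{q\,\psi'(q)}{\psi(q)}-1\longrightarrow\alpha-1 .
\]
Integrating, we get the first limit. The second follows from it, because
$\log\big(q(ty)/q(t)\big)=-\int_1^y t\lambda(tu)\,\ud u$. For the third, use $h=\psi(q)=\lambda q$ to write
\[
v_g=\frac{r\,q^gf^{(g)}(1-q)}{\psi(q)}\,\lambda^g ,
\]
and apply \eqref{eq:fg} with $y=1$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\subsection{The first extinction among the sampled families}

The next lemma says that, given survival, $A$ is of order $T$.

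\begin{lemma}\label{lem:tight}
For $\eps\in(0,1)$,
\[
\limsup_{T\to\infty}\P\big(A\notin[\eps T,T/\eps]\ \big|\ Z_T>0\big)\le
\eta(\eps):=\eps^\gamma+2^k\big(1-(1+3\eps)^{-\gamma}\big).
\]
\end{lemma}

\begin{proof}
If $A>T/\eps$, then the tree is alive at time $T/\eps$, which has probability $q(T/\eps)$.

If $A<\eps T$, then the number $N$ of particles $u\in\mathcal Z_T$ with $H_u>\eps T$ is less than $k$.
Given $Z_T$, the variable $N$ is binomial with parameters $Z_T$ and $q(\eps T)$. Since $\gamma\ge1$,
Lemma \ref{lem:hazard} gives $q(\eps T)/2\ge q(3\eps T)$ for large $T$. For such $T$, using
\eqref{eq:semigroup} in the last step,
\begin{align*}
\P(A<\eps T,\ Z_T>0)&\le2^k\,\E\big[2^{-N};\,Z_T>0\big]
=2^k\,\E\big[(1-q(\eps T)/2)^{Z_T};\,Z_T>0\big]\\
&\le2^k\,\E\big[(1-q(3\eps T))^{Z_T};\,Z_T>0\big]
=2^k\big(q(T)-q(T+3\eps T)\big).
\end{align*}
Divide both bounds by $q(T)$ and apply Lemma \ref{lem:hazard}.
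\end{proof}

\subsection{The joint law of the extinction time, the ancestral tree and the offspring sizes}

Put $W:=T/(T+A)$. Below, integrals over points $\omega=(w,\ob,\mathbf t)$ are taken with respect to
Lebesgue measure in $(w,\mathbf t)$ and counting measure on the finitely many $\ob$. The following
statement contains all three main results.

\begin{theorem}\label{thm:joint}
Let $\alpha\in(1,2]$. The function $D$ in \eqref{eq:D} is a probability density, and the following hold
as $T\to\infty$.
\begin{itemize}
\item[(a)] Given $\{Z_T\ge k\}$, the law of $(W,\mathcal T,\tau_1/T,\ldots,\tau_m/T)$ converges in total
variation to the law with density $D$.
\item[(b)] Given that this vector equals $\omega$, where $D(\omega)>0$, the variables $q(T)L_i$ converge
jointly in distribution to independent variables $X_i$ with
\[
\E\big[e^{-\theta X_i}\big]=\big(1+\theta(1/w-t_i)^\gamma\big)^{-(g_i-\alpha)},\qquad\theta\ge0 .
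\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) In \eqref{eq:exact}, substitute $a=T/w-T$, replace each $t_i$ by $Tt_i$, and divide by $q(T)$. The
Jacobian is $T^{m+1}/w^2$, and $m+1=1-(k-1)+\sum_ig_i$ by \eqref{eq:sumg}. Hence, under
$\P(\,\cdot\mid Z_T>0)$ and on the event $\{Z_T\ge k\}$, the vector in (a) has the sub-probability density
\[
D_T(\omega)=\frac1{(k-1)!\,w^2}\cdot\frac{q(T/w)}{q(T)}\cdot
\frac{T\lambda(T/w)}{\big(T\lambda(T/w-T)\big)^{k-1}}\cdot
\prod_{i=1}^mT^{g_i}v_{g_i}(T/w-Tt_i).
\]
Let $K_\eps$ be the set of $\omega$ with $\eps\le1/w-1\le1/\eps$, which has finite measure. On $K_\eps$,
all the arguments of $q$, $\lambda$ and $v_{g_i}$ above lie between $\eps T$ and $(1+1/\eps)T$. So by
Lemma \ref{lem:hazard}, uniformly on $K_\eps$,
\[
D_T(\omega)\longrightarrow\frac1{(k-1)!\,w^2}\cdot w^\gamma\cdot\gamma w\,
\Big(\frac{1-w}{\gamma w}\Big)^{k-1}\cdot
\prod_{i=1}^mc_{g_i}\gamma^{g_i-1}\Big(\frac w{1-wt_i}\Big)^{g_i}=D(\omega),
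\]
where the equality is \eqref{eq:sumg} again.

Now $\int D_T\le1$, while Lemma \ref{lem:tight} says that
$\liminf_T\int_{K_\eps}D_T\ge1-\eta(\eps)$. Therefore $1-\eta(\eps)\le\int_{K_\eps}D\le1$. As
$\eta(\eps)\to0$ when $\eps\downarrow0$, this shows that $\int D=1$. Outside $K_\eps$, each of $D_T$ and
$D$ thus has mass at most $\eta(\eps)+o(1)$, so $\limsup_T\int|D_T-D|\le2\eta(\eps)$ for every $\eps$.
Hence $D_T\to D$ in $L^1$, and in particular
\[
\P(Z_T\ge k\mid Z_T>0)=\int D_T\longrightarrow1 .
\]
The density given $\{Z_T\ge k\}$ is $\widetilde D_T:=D_T/\int D_T$, so it too converges to $D$ in $L^1$.

(b) Independence holds for each $T$, by Corollary \ref{cor:exact}. Apply \eqref{eq:L} with
$z=e^{-\theta q(T)}$ and $x_i=q(T/w-Tt_i)$. We have $z(1-x_i)=1-x_iy_i$, where, by Lemma \ref{lem:hazard},
\[
y_i:=z+\frac{1-z}{x_i}\longrightarrow1+\theta(1/w-t_i)^\gamma .
\]
Since $D(\omega)>0$, we have $c_{g_i}>0$. Also $x_i\to0$ and $z\to1$. So \eqref{eq:fg} gives
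\[
z^{g_i}\,\frac{f^{(g_i)}(1-x_iy_i)}{f^{(g_i)}(1-x_i)}\longrightarrow
\big(1+\theta(1/w-t_i)^\gamma\big)^{\alpha-g_i},
\]
and the continuity theorem for Laplace transforms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Draw $(w,\ob,\mathbf t)$ from the density $D$, and let $\nu^{(k,\alpha)}$ be the right-continuous path
with topology $\ob$ and split times $\mathbf t$. Its law is \eqref{eq:B}, which involves only $k$ and
$\alpha$. A path is a measurable function of its topology and split times, and measurable maps do not
increase total variation distance. So Theorems \ref{thm:A} and \ref{thm:B} follow from
Theorem \ref{thm:joint}(a).

For Theorem \ref{thm:C}, let $\Phi$ be a bounded continuous function of the path and the rescaled
offspring numbers. Let $\Phi_T(\omega)$ be its conditional expectation given $\omega$ at time $T$, taken
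to be $0$ where $D_T(\omega)=0$. Let $\Phi_\infty(\omega)$ be the corresponding expectation when the
rescaled offspring numbers are replaced by the $X_i$ of Theorem \ref{thm:joint}(b). For $\alpha<2$, these
$X_i$ are independent with densities $\Delta^w_{g_i,t_i}$. We have $\Phi_T\to\Phi_\infty$ wherever $D>0$,
so by bounded convergence
\[
\Big|\int\widetilde D_T\,\Phi_T-\int D\,\Phi_\infty\Big|
\le\|\Phi\|_\infty\int\big|\widetilde D_T-D\big|+\int D\,\big|\Phi_T-\Phi_\infty\big|
\longrightarrow0 .
\]
This is the required convergence, with the stated limit law.
\end{proof}

When $\alpha=2$, the Laplace transform in Theorem \ref{thm:joint}(b) is identically $1$. The same argument
then shows that $q(T)\max_iL_i\to0$ in probability given $\{Z_T\ge k\}$, so none of the splits is a giant
birth.

\end{document}
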